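\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Gr}{{\sf g}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hypercyclic and supercyclic composition operators]{A characterization of hypercyclic and supercyclic composition operators}
\author{Claude}
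\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all holomorphic self-maps of the unit disc whose composition operator is hypercyclic, mixing or supercyclic on $H^2$. No regularity of the symbol is assumed. The conditions involve only harmonic measure and hyperbolic distance, and they are the same for all Hardy, weighted Bergman and weighted Dirichlet spaces. As an application, we show that hypercyclicity forces the hyperbolic step of an orbit, multiplied by the square of its hyperbolic distance from the origin, to be unbounded, and that the converse holds for a class of thin Koenigs domains. For semigroups, completeness of frequencies turns out to be neither necessary nor sufficient for hypercyclicity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded operator $S$ on a Banach space is {\sl hypercyclic} if it has a dense orbit, and {\sl supercyclic} if the scalar multiples of the elements of some orbit are dense. It is {\sl mixing} if, for any non-empty open sets $O$ and $O'$, the set $S^n(O)$ meets $O'$ for all large $n$. The composition operators $C_\varphi f=f\circ\varphi$, where $\varphi$ is a holomorphic self-map of the unit disc $\D$, are among the basic examples of the theory (see \cite{BM,Sh}).

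Their systematic study on $H^2$ is due to Bourdon and Shapiro \cite{BS}. These authors showed that a hypercyclic $C_\varphi$ has a univalent symbol without fixed points in $\D$, and they settled the linear fractional case. They then treated the {\sl regular} maps, namely those which are continuous and injective on $\overline\D$ and send $\overline\D\setminus\{\tau\}$ into $\D$, where $\tau\in\partial\D$ is the Denjoy-Wolff point, under additional smoothness assumptions at $\tau$. For instance, a regular hyperbolic map of class $C^{1+\eps}$ at $\tau$ induces a hypercyclic operator. Gallardo-Guti\'errez and Montes-Rodr\'iguez \cite{GM1,GM2} proved that parabolic linear fractional non-automorphisms do not induce supercyclic operators, and completed the linear fractional picture on the weighted Dirichlet spaces. As far as we know, no characterization valid for general symbols has been available on any Hardy or Bergman space.

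Beyond linear fractional maps, the standard way of proving hypercyclicity is to find a dense supply of explicit functions, typically eigenfunctions, on the Koenigs domain $\Om$ of $\varphi$ (see \cite{BS,GS}). For a continuous semigroup, the eigenfunctions of the generator are the exponentials $e^{\lambda z}\in H^p(\Om)$, and the numbers $\lambda$ are called {\sl frequencies} (see \cite{BGY,GG}). Bracci, Gallardo-Guti\'errez and Yakubovich \cite{BGY} described the Koenigs domains for which the bounded exponentials are weak-star complete in $H^\infty(\Om)$. Starting from their work, we turn to the dynamical questions themselves:

\medskip
\begin{itemize}
\item For which holomorphic self-maps $\varphi$ of $\D$ is $C_\varphi$ hypercyclic, mixing or supercyclic on $H^2$?
\item Does the answer change if $H^2$ is replaced by $H^p$ or by a Bergman space?
\end{itemize}
\medskip

We answer both questions for all $\varphi$, embeddable in a semigroup or not.

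In order to state the results, let $k_\D$ be the hyperbolic distance. For a domain $V\subseteq\D$ and $a\in V$, let $\omega_V(a,\cdot)$ be the harmonic measure, and let $\rad(V,a)$ be the {\sl inner radius}, given by
\[
\log\rad(V,a)=\int_{\partial V}\log|w-a|\,d\omega_V(a,w).
\]
If $V$ is simply connected, this is the conformal radius. Given a univalent map $\psi:\D\to\D$ and $T>0$, define a continuous function on $\overline\D$ by
\[
q_{\psi,T}(w):=
\begin{cases}
\min\{k_\D(0,\psi^{-1}(w)),\,T\}, & w\in\psi(\D),\\
T, & w\notin\psi(\D).
\end{cases}
\]
We call
\begin{equation}\label{Eq:excess}
\I(\psi,T):=\sup_V\ \frac{\log\rad(V,\psi(0))-\log|\psi'(0)|}{1+\int_{\partial V}q_{\psi,T}\,d\omega_V(\psi(0),\cdot)}
\end{equation}
the {\sl excess} of $\psi$ at level $T$. The supremum is taken over all domains $V$ such that $\psi(0)\in V\subseteq\D$. The numerator vanishes for $V=\psi(\D)$, so $\I\geq0$. A small excess means that a domain can have an appreciably larger inner radius than $\psi(\D)$ only if its boundary is, on average, very far from $\psi(0)$. Here distances are measured in the hyperbolic metric of $\psi(\D)$ and are truncated at $T$.

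Let $\varphi_n$ be the $n$-th iterate of $\varphi$ and let
\[
L_n:=k_\D(0,\varphi_n(0)).
\]
Our results hold on every {\sl admissible} space (see Definition~\ref{Def:adm}). This class contains the Hardy spaces $H^p$ and the weighted Bergman spaces $A^p_\alpha$ for $1\leq p<\infty$, $\alpha>-1$, and the weighted Dirichlet spaces $\cD_\delta$ for $\delta>0$.

\begin{theorem}\label{Thm:hyp}
Let $X$ be an admissible space and let $\varphi$ be a holomorphic self-map of $\D$ such that $C_\varphi$ is bounded on $X$. The following are equivalent:
\begin{enumerate}
\item $C_\varphi$ is hypercyclic on $X$,
\item $C_\varphi$ is hypercyclic on $H^2$,
\item $\varphi$ is univalent, has no fixed points in $\D$, and
\[
\liminf_{n\to\infty}\I(\varphi_n,L_n)=0.
\]
\end{enumerate}
The same equivalences hold with ``mixing'' in place of ``hypercyclic'' and $\lim$ in place of $\liminf$.
\end{theorem}

For supercyclicity, only the level of truncation changes. If $\varphi$ has Denjoy-Wolff point $\tau\in\partial\D$, let
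\[
M_n:=\min_{z\in\D}\Big(k_\D(0,z)+\frac1{|\tau-\varphi_n(z)|}\Big).
\]

\begin{theorem}\label{Thm:super}
Let $X$ and $\varphi$ be as in Theorem~\ref{Thm:hyp}. The following are equivalent:
\begin{enumerate}
\item $C_\varphi$ is supercyclic on $X$,
\item $C_\varphi$ is supercyclic on $H^2$,
\item $\varphi$ is univalent, has no fixed points in $\D$, and
\[
\liminf_{n\to\infty}\I(\varphi_n,M_n)=0.
\]
\end{enumerate}
\end{theorem}

Hypercyclicity passes trivially from a space to a larger one in which it is dense. The theorems show that it also passes in the opposite direction, from any weighted Bergman space down to every $\cD_\delta$ with $\delta>0$. This range is optimal for Theorem~\ref{Thm:hyp}, because a univalent symbol does not increase the unweighted Dirichlet integral.

The excess can be estimated in the Koenigs domain, and this leads to explicit tests. Let
\[
s_n:=k_\D(\varphi_n(0),\varphi_{n+1}(0))
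\]
be the hyperbolic step. We use the topological condition which appears in \cite{BGY}:
\begin{equation}\label{Eq:cara}
\Int(\overline\Om)=\Om\quad\hbox{and}\quad\C\setminus\overline\Om\ \hbox{ is connected}.
\end{equation}

\begin{theorem}\label{Thm:orbit}
Let $X$ and $\varphi$ be as in Theorem~\ref{Thm:hyp}. Assume that $\varphi$ is univalent and has no fixed points in $\D$, and let $\Om$ be its Koenigs domain.
\begin{enumerate}
\item If $C_\varphi$ is hypercyclic on $X$, then $\sup_n s_nL_n^2=\infty$.
\item Suppose that $s_n\to0$, that \eqref{Eq:cara} holds, and that
\[
\Om\subseteq\{x+iy:x>-A,\ |y|<A(x+A)^\beta\}
\]
for some $A>0$ and $\beta\in(0,1)$. Then $C_\varphi$ is supercyclic on $X$, and it is hypercyclic if and only if $\sup_ns_nL_n^2=\infty$.
\item If $\Om$ contains a half-plane $\{\Re z>A\}$, then $C_\varphi$ is not supercyclic on $X$.
\end{enumerate}
\end{theorem}

By (1), no map with $s_n=O(n^{-2/3})$ induces a hypercyclic operator. Statement (3) contains the theorem on parabolic non-automorphisms quoted above.

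Our last result compares hypercyclicity with completeness of frequencies and with regularity. For a continuous semigroup $(\varphi_t)_{t\geq0}$ we write $\varphi=\varphi_1$.

\begin{theorem}\label{Thm:ex}
The following statements hold on $H^p$ for all $p\in[1,\infty)$.
\begin{enumerate}
\item For every $\beta\in(0,1)$, the semigroup with Koenigs domain
\[
\{x+iy:x>-1,\ |y|<(x+1)^\beta\}
\]
has complete frequencies, but $C_\varphi$ is hypercyclic if and only if $\beta<2/3$.
\item There is a semigroup whose only frequency is $0$ and for which $C_\varphi$ is hypercyclic. Moreover, this operator is not mixing.
\item There is a hyperbolic semigroup for which $\varphi$ is regular and $C_\varphi$ is not supercyclic.
\end{enumerate}
\end{theorem}

In particular, the smoothness assumption in the theorem of Bourdon and Shapiro cannot be dropped. We do not characterize ordinary cyclicity.

The idea of the proof is the following. By duality, a small excess is equivalent to the existence of a subharmonic function which imitates the Green function of $\varphi_n(\D)$ and lies below a small multiple of $1+q_{\varphi_n,T}$. A dense orbit provides such functions through $\log|f|$. Conversely, from such a function we build a subharmonic weight on $\D$, bounded by $T$, which is a potential of the hyperbolic metric of $\varphi_n(\D)$ on a large compact set. Every positive multiple of a subharmonic weight is subharmonic, and this is why the space plays no role. H\"ormander's theorem then produces the derivatives of the approximating functions, and explicit peak functions localize them.

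Several ingredients have a history. The duality is a form of the one between subharmonic envelopes and harmonic measures (see Cole and Ransford \cite{CR}). H\"ormander's estimates were applied to weighted polynomial approximation by Taylor \cite{Ta} and by Biard, Forn\ae ss and Wu \cite{BFW}. Passing to primitives in order to go from area norms to Hardy norms is a device found in Bourdon \cite{Bo}. The obstructions of Section~\ref{Sec:Koenigs} are related to those for polynomial approximation on crescents, studied by Brennan \cite{Br} and Akeroyd \cite{Ak}.

The paper is organized as follows. Section~\ref{Sec:prel} collects notation and known results. In Section~\ref{Sec:excess} we relate the excess to subharmonic functions, and in Section~\ref{Sec:approx} we prove the approximation theorem. Theorems~\ref{Thm:hyp} and~\ref{Thm:super} are proved in Section~\ref{Sec:proofs}, Theorem~\ref{Thm:orbit} in Section~\ref{Sec:Koenigs}, and Theorem~\ref{Thm:ex} in Section~\ref{Sec:ex}.

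\section{Preliminaries}\label{Sec:prel}

We write $B(z,r)$ for an open Euclidean disc and $dA$ for area measure. The letters $c,C$ denote positive constants which may change from line to line and never depend on the indices $n,j$. We normalize $k_\D(0,z)=\frac12\log\frac{1+|z|}{1-|z|}$ and set
\[
\ell(z):=-\log(1-|z|^2).
\]
Then $\ell_{z\bar z}=(1-|z|^2)^{-2}$ and
\begin{equation}\label{Eq:ell}
2k_\D(0,z)-\log4\leq\ell(z)\leq2k_\D(0,z).
\end{equation}

\subsection{Iteration in the unit disc and Koenigs domains}
Let $\varphi$ be a self-map of $\D$ without fixed points, let $\tau$ be its Denjoy-Wolff point and let $a_n:=\varphi_n(0)$. Then $a_n\to\tau$ and $L_n\to\infty$. Let $\mathcal C(w):=(\tau+w)/(\tau-w)$. By the Julia-Wolff lemma,
\begin{equation}\label{Eq:Julia}
\frac{1-|\varphi_n(z)|^2}{|\tau-\varphi_n(z)|^2}=\Re\mathcal C(\varphi_n(z))\geq\Re\mathcal C(z)\geq e^{-2k_\D(0,z)}.
\end{equation}
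Since $k_\D(0,\varphi_n(z))\geq L_n-k_\D(0,z)$, it follows from \eqref{Eq:ell} that
\begin{equation}\label{Eq:tau}
|\tau-\varphi_n(z)|\leq2e^{2k_\D(0,z)-L_n}.
\end{equation}
Using $e^t\geq t$ and $|\tau-w|\geq1-|w|$, we obtain
\begin{equation}\label{Eq:Mn}
\tfrac12L_n\leq M_n\leq k_\D(0,z)+e^{2k_\D(0,\varphi_n(z))},\qquad z\in\D.
\end{equation}

If $\varphi$ is also univalent, there is a univalent $h:\D\to\C$ such that $h(0)=0$ and $h\circ\varphi=h+1$ (see \cite{Co,BS}). We fix such a {\sl Koenigs function} and call $\Om:=h(\D)$ the {\sl Koenigs domain}; our arguments apply to any choice of $h$. Put
\[
\Om_n:=\Om-n,\qquad h_n:=h-n,\qquad R_n:=\dist(0,\partial\Om_n).
\]
The domains $\Om_n$ increase, $h_n$ maps $\D$ onto $\Om_n$, and $h_n\circ\varphi_n=h$. If $k_\Om$ is the hyperbolic distance of $\Om$, then $L_n=k_\Om(0,n)$ and $s_n=k_\Om(n,n+1)$. By Koebe's theorem, the hyperbolic density of $\Om$ lies between $1/(4d)$ and $1/d$, where $d=\dist(\cdot,\partial\Om)$. In particular,
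\begin{equation}\label{Eq:step}
\hbox{if } s_n\to0,\hbox{ then }R_n\to\infty\hbox{ and }c\leq s_nR_n\leq C.
\end{equation}

\subsection{Admissible spaces and transitivity}
For $\delta>0$, let $\cD_\delta$ be the space of holomorphic functions on $\D$ such that
\[
\|f\|_\delta^2:=|f(0)|^2+\int_\D|f'|^2e^{-\delta\ell}\,dA<\infty.
\]
This quantity is comparable to $\sum(n+1)^{1-\delta}|\hat f(n)|^2$. The Cauchy-Schwarz inequality and then the Leibniz rule give
\begin{equation}\label{Eq:product}
|f(z)|\leq C_\delta\|f\|_\delta\,e^{\delta\ell(z)/2},\qquad\|fg\|_{2\delta}\leq C_\delta\|f\|_\delta\|g\|_\delta.
\end{equation}

\begin{definition}\label{Def:adm}
A Banach space $X$ of holomorphic functions on $\D$ is {\sl admissible} if the polynomials are dense in $X$ and there are $\sigma\in(0,1]$ and $N\geq1$ such that $\cD_{2\sigma}$ embeds continuously in $X$ and
\begin{equation}\label{Eq:growth}
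|f(z)|\leq\|f\|_X\,e^{N(1+\ell(z))},\qquad f\in X,\ z\in\D.
\end{equation}
\end{definition}

The spaces $\cD_\delta$, $H^p$ and $A^p_\alpha$ are admissible. Indeed, $\cD_{2\sigma}\subset H^p\subset A^p_\alpha$ for small $\sigma$ by the Hausdorff-Young and H\"older inequalities, and the other requirements are standard. In an admissible space, \eqref{Eq:product} yields
\begin{equation}\label{Eq:prodX}
\|fg\|_X\leq C\|f\|_\sigma\|g\|_\sigma.
\end{equation}

We use Birkhoff's transitivity theorem \cite[Chapter 1]{BM}. An operator $S$ on a separable Banach space is hypercyclic if and only if, for all non-empty open sets $O,O'$, there is $n$ such that $S^n(O)$ meets $O'$. It is supercyclic if and only if, for all such $O,O'$, there are $n$ and $\lambda\in\C$ such that $\lambda S^n(O)$ meets $O'$.

The next lemma is well known.

\begin{lemma}\label{Lem:univ}
If $C_\varphi$ is supercyclic on an admissible space, then $\varphi$ is univalent and has no fixed points in $\D$.
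\end{lemma}

\begin{proof}
Let $f$ be a supercyclic vector. If $\varphi(z_1)=\varphi(z_2)$ with $z_1\neq z_2$, then all functions $\lambda f\circ\varphi_n$ lie in $\C f\cup\{g:g(z_1)=g(z_2)\}$, which is nowhere dense. Suppose $\varphi(z_0)=z_0$. If $\lambda_jf\circ\varphi_{n_j}\to1+t(z-z_0)$, then $\lambda_jf(z_0)\to1$, and the Schwarz lemma gives $|t|\leq|f'(z_0)/f(z_0)|$. This cannot hold for every $t$.
\end{proof}

\subsection{Tools from potential theory and approximation}
For a compact set $K$ in a domain $V$, we write $\omega(z,K,V)$ for the harmonic measure of $K$ at $z$ in $V\setminus K$, and set it equal to $1$ on $K$. We need four classical results.

\smallskip
(T1) {\sl Harmonic measure of continua} \cite{FRW}. Every continuum $K\subset\D$ satisfies $\omega(0,K,\D)\geq c\diam K$, with $c$ absolute. Composing with automorphisms, we get $\omega(z,K,\D)\geq c(r)\diam K$ for $|z|\leq r<1$.

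\smallskip
(T2) {\sl The obstacle problem} \cite[Chapter 8]{HKM}. If $Q$ is bounded and continuous on $\D$, then its greatest subharmonic minorant $U$ is continuous, and $U$ is harmonic on $\{U<Q\}$.

\smallskip
(T3) {\sl H\"ormander's theorem.} Let $\phi$ be continuous and subharmonic on $\D$, and let $\alpha\in C_c^\infty(\D)$. Assume that $\phi$ is smooth and $\phi_{w\bar w}>0$ near the support of $\alpha$. Then there is $v$ such that $v_{\bar w}=\alpha$ and
\[
\int_\D|v|^2e^{-\phi}\,dA\leq2\int_{\operatorname{supp}\alpha}\frac{|\alpha|^2}{\phi_{w\bar w}}\,e^{-\phi}\,dA.
\]
For smooth strictly subharmonic weights, this is \cite[Lemma 4.4.1]{Ho}. The stated form follows by mollifying $\phi$ on smaller discs, adding $\eps|w|^2$ and taking weak limits.

\smallskip
(T4) {\sl Farrell's theorem} \cite[Section VI.5]{Ga}. Let $G$ be a bounded simply connected domain such that $\Int(\overline G)=G$ and $\C\setminus\overline G$ is connected. Every holomorphic function bounded by $1$ on $G$ is a locally uniform limit of polynomials bounded by $1$ on $G$.

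\section{The excess and subharmonic functions}\label{Sec:excess}

In this section $\psi$ and $\psi_j$ are univalent self-maps of $\D$. By conformal invariance of harmonic measure and of the Green function, the excess does not change if $\psi$ is replaced by $\iota\circ\psi$, where $\iota$ is an automorphism of $\D$. We start with its dual description.

\begin{lemma}\label{Lem:dual}
Let $a=\psi(0)$ and $T,\eps>0$, and write $q=q_{\psi,T}$. If there is a subharmonic function $U$ on $\D$ such that
\begin{equation}\label{Eq:dual}
U(a)\geq-\log|\psi'(0)|,\qquad U(w)+\log|w-a|\leq\eps(1+q(w))\quad(w\in\D),
\end{equation}
then $\I(\psi,T)\leq\eps$. Conversely, if $a=0$ and $\I(\psi,T)\leq\eps$, then there is a continuous subharmonic $U$ which satisfies \eqref{Eq:dual}.
\end{lemma}

\begin{proof}
Let $Q(w):=\eps(1+q(w))-\log|w-a|$. The inequality $\I(\psi,T)\leq\eps$ says precisely that
\begin{equation}\label{Eq:QV}
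\int_{\partial V}Q\,d\omega_V(a,\cdot)\geq-\log|\psi'(0)|
\end{equation}
for all $V$. Thus the first assertion follows from the maximum principle.

For the converse, let $t:=\eps(1+T)$, which is the value of $Q$ on $\partial\D$. Let $U$ be the greatest subharmonic minorant of $Q_1:=\min\{Q,t+1\}$. By the maximum principle, $U\leq t$. Since $Q_1\geq0$, and $Q_1\geq t$ near $\partial\D$, the function $t+C\log|w|$ is a minorant of $Q_1$ for large $C$. Hence, by (T2), $U$ is continuous on $\overline\D$ and $U=Q$ on $\partial\D$.

As $U(0)<Q_1(0)$, we can take $V$ to be the component of $\{U<Q_1\}$ which contains $0$. Then $U$ is harmonic in $V$. On $\partial V$ we have $Q_1=U\leq t$, and so $U=Q$ there. Therefore $U(0)$ equals the left-hand side of \eqref{Eq:QV}.
\end{proof}

The next proposition gives the necessity of our conditions.

\begin{proposition}\label{Prop:nec}
Suppose $\psi_j(0)=0$ and $T_j\to\infty$. Let $N_0\geq1$ and let $m\geq1$ be an integer. Assume that $F_j$ are holomorphic on $\D$, that $F_j\circ\psi_j\to z^{m+1}$ locally uniformly, and that for large $j$
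\begin{equation}\label{Eq:two-bounds}
\log|F_j\circ\psi_j|\leq N_0(1+\ell),\qquad\log|F_j|\leq N_0(T_j+\ell).
\end{equation}
Then $\I(\psi_j,T_j)\leq14N_0/m$ for large $j$.
\end{proposition}

\begin{proof}
We take $j$ large and omit it from the notation. First we create a logarithmic pole at $0$. For $w=\psi(z)$, put $v_0(w):=m\log|z|-\log4$, and define
\[
v:=\begin{cases}
v_0&\hbox{on }\psi(\{|z|\leq1/8\}),\\
\max\{v_0,\log|F|\}&\hbox{on }\psi(\{1/8<|z|<1/2\}),\\
\log|F|&\hbox{elsewhere in }\D.
\end{cases}
\]
Since $F\circ\psi$ is close to $z^{m+1}$, we have $\log|F|<v_0$ when $|z|=1/8$ and $\log|F|>v_0$ when $|z|=1/2$. Thus $v$ is subharmonic. As $v_0<0$, both bounds in \eqref{Eq:two-bounds} hold with $v$ in place of $\log|F|$.

Next we make $v$ bounded above. Define $\rho\in(0,1)$ by $\ell(\rho)=T$ and let
\[
v_1(w):=3N_0T\Big(2-\frac{\log|w|}{\log\rho}\Big).
\]
We have $v\leq2N_0T$ for $|w|\leq\rho$, while $v_1=3N_0T$ for $|w|=\rho$. Hence the function $\tilde v$, equal to $\max\{v,v_1\}$ for $|w|<\rho$ and to $v_1$ elsewhere, is subharmonic on $\D$, and $\tilde v\leq6N_0T$. The coefficient of $\log|w|$ in $v_1$ exceeds $m$, so $\tilde v=v_0$ near $0$.

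We claim that $\tilde v\leq12N_0(1+q)$, where $q=q_{\psi,T}$. This is clear at the points where $q\geq T/2-1$. If $q(w)<T/2-1$, then $w=\psi(z)$ with $k_\D(0,z)=q(w)$. By the Schwarz lemma,
\[
\ell(w)\leq\ell(z)\leq2q(w)<T-2<\ell(\rho^2).
\]
Therefore $|w|<\rho^2$ and $v_1(w)<0$, and so $\tilde v(w)\leq N_0(1+2q(w))$. This proves the claim.

The function $U:=(\tilde v+\log4)/m-\log|w|$ equals $\log|\psi^{-1}(w)/w|$ near $0$. It is thus subharmonic on $\D$, and it satisfies \eqref{Eq:dual} with $\eps=14N_0/m$.
\end{proof}

In the other direction, a small excess allows us to extend the potential of the hyperbolic metric from a large part of $\psi_j(\D)$ to the whole disc.

\begin{proposition}\label{Prop:weight}
Suppose $T_j\to\infty$ and $\I(\psi_j,T_j)\to0$. Let $r\in(0,1)$. For all large $j$ there is a continuous subharmonic function $u_j$ on $\D$ such that
\[
u_j\leq T_j\ \hbox{ on }\D,\qquad u_j\circ\psi_j\leq\ell\ \hbox{ on }\D,\qquad u_j\circ\psi_j=\ell\ \hbox{ on }r\D.
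\]
\end{proposition}

\begin{proof}
We may assume $\psi_j(0)=0$. Lemma~\ref{Lem:dual} gives continuous subharmonic functions $U_j$ which satisfy \eqref{Eq:dual} with $\eps=\eps_j\to0$. The functions
\[
p_j(z):=U_j(\psi_j(z))+\log|\psi_j(z)/z|
\]
are subharmonic on $\D$, and
\[
p_j(0)\geq0,\qquad p_j(z)\leq\eps_j(1+k_\D(0,z))-\log|z|.
\]
The maximum principle, applied on discs of radius close to $1$, shows that
\begin{equation}\label{Eq:p-upper}
\limsup_{j\to\infty}\ \max_Kp_j\leq0\quad\hbox{for every compact set }K\subset\D.
\end{equation}
Together with $p_j(0)\geq0$ and the sub-mean value inequality, this gives $p_j\to0$ in $L^1_{\rm loc}(\D)$.

We claim that, for every $t\in(0,1)$, there are radii $t_j\in(t,1)$ such that
\begin{equation}\label{Eq:p-lower}
\liminf_{j\to\infty}\ \min_{|z|=t_j}p_j(z)\geq0.
\end{equation}
Fix $t<t'<t''<1$ and let $\mu_j$ be the restriction to $t''\D$ of the Riesz measure of $p_j$. Since $p_j\to0$ as distributions, $\|\mu_j\|\to0$. The functions $p_j(z)-\int\log|z-\zeta|\,d\mu_j(\zeta)$ are harmonic on $t''\D$ and tend to $0$ in $L^1(t''\D)$, hence uniformly on $t'\D$. Moreover,
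\[
\log|z-\zeta|\geq\log\big||z|-|\zeta|\big|,\qquad\int_t^{t'}\log\big|s-|\zeta|\big|\,ds\geq-2.
\]
So there is $t_j\in(t,t')$ such that the potential of $\mu_j$ is at least $-2\|\mu_j\|/(t'-t)$ on $|z|=t_j$. This proves \eqref{Eq:p-lower}.

Now, $\ell$ is an increasing convex function of $\log|z|$. Replacing it by its tangent line for $|z|\geq r$, we get a bounded continuous subharmonic function $\ell_r$ such that $0\leq\ell_r\leq\ell$ on $\D$ and $\ell_r=\ell$ on $r\D$. Let
\[
\Lambda:=2+\sup_\D\ell_r,\qquad E:=\{\ell\leq2\Lambda+2\}\supset r\D.
\]
Choose $m>0$ such that $\Lambda+m\log|z|\leq-1$ on $E$. Let $t:=e^{-1/m}$, so that $E\subset t\D$, and take $t_j$ as in the claim. Consider the subharmonic functions
\[
v_j(w):=\Lambda+m(U_j(w)+\log|w|).
\]
They satisfy $v_j\circ\psi_j=\Lambda+m\log|z|+mp_j$. For large $j$ we have:
\begin{itemize}
\item[(a)] $v_j\circ\psi_j<0$ on $E$, by \eqref{Eq:p-upper};
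\item[(b)] $v_j\circ\psi_j>\Lambda-2\geq\ell_r$ on $|z|=t_j$, by \eqref{Eq:p-lower};
\item[(c)] $v_j\circ\psi_j\leq\Lambda+m\eps_j(2+\ell)\leq\Lambda+1+\ell/2\leq\ell$ on $\D\setminus E$, by \eqref{Eq:dual};
\item[(d)] $v_j\leq\Lambda+m\eps_j(1+T_j)\leq T_j$ on $\D$, by \eqref{Eq:dual}.
\end{itemize}
Set $u_j:=\max\{v_j,\ell_r\circ\psi_j^{-1}\}$ on $\psi_j(t_j\D)$ and $u_j:=v_j$ elsewhere. By (b), this function is continuous and subharmonic. The required properties follow from (a), (c) and (d).
\end{proof}

\section{Approximation with control of the Dirichlet integral}\label{Sec:approx}

We now turn the weights of Proposition~\ref{Prop:weight} into holomorphic functions. We solve the $\bar\partial$-equation for the derivative of the function we are looking for. In this way all the integrals are conformally invariant, and no estimate of $\psi_j'$ is needed.

\begin{theorem}\label{Thm:approx}
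Let $\psi_j$ be univalent self-maps of $\D$, and suppose that $T_j\to\infty$ and $\I(\psi_j,T_j)\to0$. For every polynomial $f$ and every $\delta>0$ there are holomorphic functions $G_j$ on $\D$ such that
\[
G_j(\psi_j(0))=f(0),\qquad\|G_j\circ\psi_j-f\|_\delta\to0,\qquad\int_\D|G_j'|^2\,dA\leq Ce^{\delta T_j}.
\]
\end{theorem}

\begin{proof}
In this proof the constants depend only on $f$ and $\delta$. Fix $r\in(1/2,1)$. Take $j$ large, let $u=u_j$ be given by Proposition~\ref{Prop:weight}, and write $\psi=\psi_j$, $T=T_j$. Choose $\chi\in C_c^\infty(r\D)$ such that $0\leq\chi\leq1$, $\chi=1$ on $(2r-1)\D$ and $|\nabla\chi|\leq2/(1-r)$. Then $(1-|z|^2)|\chi_{\bar z}|\leq4$.

Define $\Theta\in C_c^\infty(\D)$ by
\[
(\Theta\circ\psi)\,\psi'=\chi f',\qquad\Theta=0\ \hbox{ outside }\psi(r\D).
\]
On $r\D$ we have
\[
(\Theta_{\bar w}\circ\psi)\,|\psi'|^2=\chi_{\bar z}f',\qquad(u_{w\bar w}\circ\psi)\,|\psi'|^2=(1-|z|^2)^{-2}.
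\]
We apply (T3) with $\phi=\delta u$ and $\alpha=\Theta_{\bar w}$, and change variables on the right-hand side. We get $v$ such that $\Theta-v$ is holomorphic and
\begin{equation}\label{Eq:Horm}
\int_\D|v|^2e^{-\delta u}\,dA\leq\frac2\delta\int_\D|\chi_{\bar z}f'|^2(1-|z|^2)^{2+\delta}\,dA\leq C(1-r).
\end{equation}
Let $G$ be the primitive of $\Theta-v$ with $G(\psi(0))=f(0)$. Then
\[
(G\circ\psi-f)'=(\chi-1)f'-(v\circ\psi)\psi'.
\]
Since $u\circ\psi\leq\ell$ and $\psi$ is univalent, \eqref{Eq:Horm} gives $\|G\circ\psi-f\|_\delta^2\leq C(1-r)$. Since $u\leq T$, it also gives
\[
\int_\D|G'|^2\,dA\leq2\int_\D|f'|^2\,dA+2e^{\delta T}\int_\D|v|^2e^{-\delta u}\,dA\leq Ce^{\delta T}.
\]
To conclude, we let $r=r_j$ tend to $1$ sufficiently slowly.
\end{proof}

We will use the theorem with $\psi_j=\varphi_{n_j}$ and $\delta\leq\sigma$. In this case, applying \eqref{Eq:product} to $G_j-G_j(0)$ at the point $a_{n_j}$, we obtain a bound for $G_j(0)$. Thus
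\begin{equation}\label{Eq:G}
\|G_j\circ\varphi_{n_j}-f\|_\sigma\to0,\qquad\|G_j\|_\sigma\leq C\exp\big(\delta L_{n_j}+\tfrac12\delta T_j\big).
\end{equation}

\section{Proof of Theorem~\ref{Thm:hyp} and Theorem~\ref{Thm:super}}\label{Sec:proofs}

Since $H^2$ is admissible and every composition operator is bounded on it, in both theorems it is enough to prove that (1) and (3) are equivalent. By Lemma~\ref{Lem:univ}, we may assume that $\varphi$ is univalent and has no fixed points in $\D$. Let $\sigma,N$ be as in Definition~\ref{Def:adm}, and let $\iota_n$ be the involutive automorphism of $\D$ which exchanges $0$ and $a_n$. By \eqref{Eq:ell} and \eqref{Eq:growth},
\begin{equation}\label{Eq:moved}
\log|f\circ\iota_n|\leq N(3+2L_n+\ell)\quad\hbox{whenever }\|f\|_X\leq1.
\end{equation}
Also, for every $m\geq1$,
\begin{equation}\label{Eq:near}
\log|g|\leq2N(1+\ell)\quad\hbox{whenever }\|g-z^{m+1}\|_X\leq1.
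\end{equation}

\subsection{Hypercyclic and mixing operators}

\begin{proof}[Proof of Theorem~\ref{Thm:hyp}]
(1) implies (3). Fix $m\geq1$. There are $n_j\to\infty$ and $f_j$ in the unit ball of $X$ such that $f_j\circ\varphi_{n_j}\to z^{m+1}$ in $X$. If $C_\varphi$ is mixing, we can take $n_j=j$. By \eqref{Eq:moved} and \eqref{Eq:near}, Proposition~\ref{Prop:nec} applies to
\[
\psi_j=\iota_{n_j}\circ\varphi_{n_j},\qquad F_j=f_j\circ\iota_{n_j},\qquad T_j=L_{n_j},\qquad N_0=3N.
\]
Hence $\I(\varphi_{n_j},L_{n_j})\leq42N/m$ for large $j$. As $m$ is arbitrary, (3) follows in both cases.

(3) implies (1). Suppose $n_j\to\infty$ and $\I(\varphi_{n_j},L_{n_j})\to0$. Let $f,g$ be polynomials and let $0<\gamma<\sigma/2$. Consider
\[
P_n(w):=\Big(\frac{1-|a_n|^2}{1-\overline{a_n}w}\Big)^\gamma.
\]
We have $P_n(a_n)=1$, and $P_n$ maps $\D$ univalently into a sector of opening $\pi\gamma$ and radius $2^\gamma$. This sector has area at most $\pi\gamma$. Therefore
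\begin{equation}\label{Eq:P1}
\|P_n\circ\varphi_n-1\|_\sigma\leq\sqrt{\pi\gamma}.
\end{equation}
On the other hand,
\[
|P_n'(w)|^2(1-|w|^2)^\sigma\leq C(1-|a_n|^2)^{2\gamma}\,|1-\overline{a_n}w|^{\sigma-2\gamma-2}.
\]
Since $\sigma>2\gamma$, the integral of the last factor over $\D$ is bounded in $n$. Thus
\begin{equation}\label{Eq:P2}
\|P_n\|_\sigma\leq Ce^{-2\gamma L_n}.
\end{equation}

Let $G_j$ be given by Theorem~\ref{Thm:approx} with $T_j=L_{n_j}$ and $\delta=\gamma$. Writing $n=n_j$, put
\[
H_j:=g+P_n\,(G_j-g).
\]
By \eqref{Eq:prodX}, \eqref{Eq:G} and \eqref{Eq:P2}, $\|H_j-g\|_X\leq Ce^{-\gamma L_n/2}\to0$. Moreover,
\[
H_j\circ\varphi_n-f=(G_j\circ\varphi_n-f)+(P_n\circ\varphi_n-1)(G_j\circ\varphi_n-g\circ\varphi_n).
\]
The norms $\|g\circ\varphi_n\|_\sigma$ are bounded, because $\varphi_n$ is univalent. Hence \eqref{Eq:prodX}, \eqref{Eq:G} and \eqref{Eq:P1} give
\[
\limsup_{j\to\infty}\|H_j\circ\varphi_{n_j}-f\|_X\leq C\sqrt\gamma,
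\]
where $C$ does not depend on $\gamma$. Since $\gamma$ is arbitrarily small and the polynomials are dense, for any non-empty open sets $O,O'$ the set $C_\varphi^{n_j}(O)$ meets $O'$ for all large $j$. So $C_\varphi$ is hypercyclic, and it is mixing if $n_j=j$.
\end{proof}

\subsection{Supercyclic operators}
The role of $M_n$ is that it controls how fast a non-zero orbit can decay.

\begin{lemma}\label{Lem:decay}
Let $f\in X$ with $\|f\|_X=1$. There is $C>0$ such that, for large $n$,
\[
\max\{\log|f(\varphi_n(z))|:k_\D(0,z)\leq M_n\}\geq-CM_n.
\]
\end{lemma}

\begin{proof}
We work in the right half-plane, with $\zeta=\mathcal C(w)$. Here $|\zeta+1|=2/|\tau-w|$ and $e^{\ell(w)}=|\zeta+1|^2/(4\Re\zeta)$. By \eqref{Eq:growth}, the subharmonic function
\[
u(\zeta):=\log|f(w)|-N-2N\log|\zeta+1|
\]
satisfies $u(\zeta)\leq-N\log\Re\zeta$. Write $M=M_n$ and
\[
K:=\mathcal C\big(\varphi_n(\{z:k_\D(0,z)\leq M\})\big),\qquad\Lambda:=-\max_Ku.
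\]
Since $u(\zeta)\leq\log|f(w)|$, it suffices to prove that $\Lambda\leq CM$. We may assume $\Lambda>0$.

By \eqref{Eq:Julia}, the continuum $K$ lies in $\Pi:=\{\Re\zeta>e^{-3M}\}$. By the definition of $M$, it contains a point with $|\zeta+1|\leq2M$. Let $\nu\geq0$ be the largest integer such that $L_\nu\leq M$. Then $\mathcal C(a_{n+\nu})\in K$ and $L_{n+\nu}>M$. By \eqref{Eq:tau}, $K$ therefore contains a point with $|\zeta+1|\geq e^M$.

Let $B:=\overline{B(M,M/2)}$. We map $\Pi$ onto $\D$ by $\zeta\mapsto(\zeta'-M)/(\zeta'+M)$, where $\zeta'=\zeta-e^{-3M}$. For large $M$, the image of $K$ has diameter at least $1/4$, and the image of $B$ lies in $\frac12\D$. By (T1), $\omega(\cdot,K,\Pi)\geq c_0>0$ on $B$, with $c_0$ absolute. As $u\leq3NM$ on $\Pi$, we deduce that
\[
u\leq3NM-c_0\Lambda\quad\hbox{on }B.
\]
If the right-hand side is non-negative, we are done. Otherwise we use the half-plane $\Pi_1:=\{\Re\zeta>1\}$, on which $u\leq0$. Fix $\zeta_0\in\Pi_1$, independent of $n$, such that $u(\zeta_0)>-\infty$. The Green function of $\Pi_1$ with pole at $M$ is at most $C$ on $\partial B$ and at least $c/M$ at $\zeta_0$. Hence $\omega(\zeta_0,B,\Pi_1)\geq c/M$, and
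\[
u(\zeta_0)\leq\frac cM(3NM-c_0\Lambda).
\]
This gives $\Lambda\leq CM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:super}]
(1) implies (3). Let $f$ be a supercyclic vector of norm $1$ and fix $m\geq1$. There are $n_j\to\infty$ and $\lambda_j\in\C$ such that $\lambda_jf\circ\varphi_{n_j}\to z^{m+1}$ in $X$. By \eqref{Eq:near} and Lemma~\ref{Lem:decay}, for large $j$,
\[
\log|\lambda_j|\leq2N(1+2M_{n_j})+CM_{n_j},
\]
where $C$ does not depend on $m$. In view of \eqref{Eq:moved} and \eqref{Eq:Mn}, Proposition~\ref{Prop:nec} applies to
\[
\psi_j=\iota_{n_j}\circ\varphi_{n_j},\qquad F_j=\lambda_jf\circ\iota_{n_j},\qquad T_j=M_{n_j},
\]
with a constant $N_0$ independent of $m$. Since $m$ is arbitrary, (3) follows.

(3) implies (1). Suppose $n_j\to\infty$ and $\I(\varphi_{n_j},M_{n_j})\to0$. Since $\sigma>0$, evaluation at $\tau$ is unbounded on the polynomials in the norm of $\cD_\sigma$, so its kernel is dense in $\cD_\sigma$. Multiplication by $w-\tau$ is thus a bounded operator with dense range, and so is its square. It follows that the polynomials divisible by $(w-\tau)^2$ are dense in $\cD_\sigma$, and hence in $X$.

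Let $g$ be such a polynomial, let $f$ be any polynomial, and let $0<\eta\leq\sigma$. Write $n=n_j$ and $M=M_{n_j}$, and put
\[
\xi(w):=\frac1M+1-\overline\tau w,\qquad E_j:=e^{-\eta/\xi}.
\]
We have $\Re\xi\geq1/M$ and $|\xi(w)|\geq|w-\tau|$. Therefore
\[
|E_j|\leq1,\qquad|E_j-1|\leq\frac\eta{|\xi|},\qquad|E_j'|=\frac{\eta|E_j|}{|\xi|^2},
\]
while $|g|\leq C|\xi|^2$ and $|g'|\leq C|\xi|$. Consequently,
\begin{equation}\label{Eq:E1}
\|gE_j-g\|_X\leq C\eta,\qquad|gE_j|+|(gE_j)'|\leq C|E_j|,
\end{equation}
where $C$ does not depend on $\eta$.

If $k_\D(0,z)\leq M/2$, then $|\tau-\varphi_n(z)|\leq2/M$ by the definition of $M$. In this case $|\xi(\varphi_n(z))|\leq3/M$, and so $|E_j(\varphi_n(z))|\leq e^{-\eta M/9}$. At all other points, $1-|z|^2\leq4e^{-M}$. Since $\int_\D|\varphi_n'|^2dA\leq\pi$, we get
\begin{equation}\label{Eq:E2}
\|(gE_j)\circ\varphi_n\|_\sigma\leq C\big(e^{-\eta M/9}+e^{-\sigma M/2}\big)\leq Ce^{-\eta M/9}.
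\end{equation}

Let $G_j$ be given by Theorem~\ref{Thm:approx} with $T_j=M_{n_j}$ and $\delta=\eta/40$. By \eqref{Eq:G} and \eqref{Eq:Mn}, $\|G_j\|_X\leq Ce^{\eta M/16}$. Set
\[
\lambda_j:=e^{\eta M/10},\qquad H_j:=gE_j+G_j/\lambda_j.
\]
By \eqref{Eq:E1}, $\limsup_j\|H_j-g\|_X\leq C\eta$. By \eqref{Eq:E2} and \eqref{Eq:G}, $\lambda_jH_j\circ\varphi_{n_j}\to f$ in $X$. As $\eta$ is arbitrarily small, $C_\varphi$ is supercyclic.
\end{proof}

\section{The excess in Koenigs domains}\label{Sec:Koenigs}

In this section $\varphi$ is univalent and has no fixed points in $\D$, and $(T_n)$ is a sequence of positive numbers tending to infinity. We set $k_\Om(0,z)=+\infty$ for $z\notin\Om$.

\subsection{Two tests involving harmonic measure}

\begin{proposition}\label{Prop:obstr}
Let $b\in\partial\Om$ and $r>0$. Suppose that, for all large $n$, there are domains $W_n$ such that $B(b,r)\subseteq W_n\subseteq\Om_n$ and
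\begin{equation}\label{Eq:cost}
\int_{\partial W_n}\min\{k_\Om(0,z),T_n\}\,d\omega_{W_n}(b,z)\leq C_0,
\end{equation}
with $C_0$ independent of $n$. Then $\liminf_n\I(\varphi_n,T_n)>0$.
\end{proposition}

\begin{proof}
Suppose not, and fix $z_0\in\Om\cap B(b,r/2)$. We apply Proposition~\ref{Prop:weight} and transport the result by $h_n$. For some large $n$, we obtain a subharmonic function $u$ on $\Om_n$ such that
\[
u\leq2\min\{k_\Om(0,\cdot),T_n\},\qquad u(z_0)=\ell(h^{-1}(z_0)).
\]
The maximum principle in $W_n$ and Harnack's inequality give $\ell(h^{-1}(z_0))\leq6C_0$. This is false when $z_0$ is close to $b$.
\end{proof}

For the second test, fix a point $b\notin\overline\Om$ which belongs to $\Om_n$ for large $n$. Let $\Delta_n$ be the component of $\Om_n\setminus\overline\Om$ which contains $b$. It is simply connected, hence regular for the Dirichlet problem. Put
\[
\omega_n(z):=\omega_{\Delta_n}(z,\partial\Delta_n\setminus\overline\Om).
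\]

\begin{proposition}\label{Prop:suff}
Assume \eqref{Eq:cara}. If $\limsup_nT_n\,\omega_n(b)=\infty$, then $\liminf_n\I(\varphi_n,T_n)=0$.
\end{proposition}

\begin{proof}
The set $\C\setminus\overline\Om$ is unbounded, because it contains $b-1,b-2,\dots$. Hence (T4) applies to the image of $\Om$ under $z\mapsto1/(z-b)$. Let $\eps>0$. Approximating $h^{-1}$, subtracting a small constant and rescaling, we find a polynomial $F$ in $1/(z-b)$, of degree $d$ say, such that
\[
|F|\leq1\ \hbox{ on }\Om,\qquad F(0)=0,\qquad|F'(0)h'(0)|\geq e^{-\eps}.
\]
Let $\Gr_n$ be the Green function of $\Delta_n$ with pole at $b$. We extend $\Gr_n$ and $\omega_n$ by zero to $\Om_n$. They are continuous at the points of $\partial\Delta_n\cap\Om_n$, since this set is contained in $\partial\Om$.

Fix a disc $B=B(b,r)$ such that $B(b,2r)\subset\Delta_n$ for large $n$. On $\partial B$, the functions $\Gr_n$ are bounded by the Green function of $\C\setminus\overline\Om$, and $\omega_n\geq\omega_n(b)/3$. By the maximum principle, there is $C_1$, independent of $n$, such that
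\[
v_n:=C_1\frac{\omega_n}{\omega_n(b)}-d\,\Gr_n\geq0\quad\hbox{on }\Om_n\setminus B.
\]
Here we consider only indices with $\omega_n(b)>0$. The function $v_n$ is harmonic in $\Delta_n\setminus\{b\}$ and vanishes outside $\Delta_n$, so it is subharmonic in $\Om_n\setminus\{b\}$. Its singularity at $b$ cancels that of $\log|F|$. Thus $u_n:=\log|F|+v_n$ is subharmonic on $\Om_n$.

On $\Om$ we have $u_n=\log|F|\leq0$. Moreover, $u_n\leq C/\omega_n(b)$ outside $B$, and hence everywhere. By hypothesis, $u_n\leq\eps T_n$ for infinitely many $n$. For these $n$ we have $u_n\circ h_n\leq\eps\,q_{\varphi_n,T_n}$ on $\D$. The function
\[
U(w):=u_n(h_n(w))+\eps-\log|w-a_n|
\]
is subharmonic on $\D$. Since $h'(a_n)\varphi_n'(0)=h'(0)$, we have
\[
U(a_n)=\log|F'(0)h'(a_n)|+\eps\geq-\log|\varphi_n'(0)|.
\]
By Lemma~\ref{Lem:dual}, $\I(\varphi_n,T_n)\leq\eps$.
\end{proof}

\subsection{Thin domains and the proof of Theorem~\ref{Thm:orbit}}

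\begin{lemma}\label{Lem:thin}
Under the hypotheses of Theorem~\ref{Thm:orbit}.(2), let $b=-A-1$. Then $\omega_n(b)\geq cR_n^{-1/2}$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{Eq:step}, $R_n\to\infty$, so $b\in\Om_n$ for large $n$. Let
\[
Y:=\C\setminus\{x+iy:x\geq-A,\ |y|\leq A(x+A)^\beta\},
\]
and let $\Gr_Y$ be its Green function. Fix $0<\kappa<1-\beta$ and consider the harmonic function
\[
\Phi(z):=\Re\big((-z)^{-1/2}+(-z)^{-1/2-\kappa}\big),\qquad z\in\C\setminus[0,\infty).
\]
As $z\to\infty$ along $\partial Y$,
\[
|z|^{1/2}\Phi(z)=O(|z|^{\beta-1})-(\sin\kappa\pi+o(1))|z|^{-\kappa}.
\]
Hence there is $r_0>|b|$ such that $\Phi<0$ on $\partial Y\cap\{|z|\geq r_0\}$. The set $\{z\in\overline Y:|z|=r_0,\ \Phi(z)\geq0\}$ is then compact in $Y$. By the maximum principle, $\Gr_Y(\cdot,b)\geq c\,\Phi$ on $Y\cap\{|z|>r_0\}$. In particular,
\begin{equation}\label{Eq:Green}
\Gr_Y(-4R_n,b)\geq cR_n^{-1/2}.
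\end{equation}

Take $z_n\in\partial\Om_n$ with $|z_n|=R_n$. Since $\Om_n+1\subseteq\Om_n$, the point $z_n-\lceil4R_n\rceil$ is not in $\Om_n$. The complement of $\Om_n$ in the Riemann sphere is connected, so it contains a continuum $K\subset\overline{B(-4R_n,2R_n+1)}$ of diameter at least $R_n$.

For large $n$, the disc $B(-4R_n,3R_n)$ lies in $Y\setminus\{b\}$. By (T1), $\omega(\cdot,K,Y)\geq c$ on the circle $|z+4R_n|=\frac52R_n$. On the same circle $\Gr_Y(\cdot,-4R_n)\leq C$, because $Y\subset\C\setminus[0,\infty)$. The maximum principle and \eqref{Eq:Green} give $\omega(b,K,Y)\geq cR_n^{-1/2}$. Finally, $\omega(\cdot,K,Y)$, extended by zero outside $Y$, is subharmonic on $\Delta_n$, is at most $1$, and vanishes on $\overline\Om$. So it is at most $\omega_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:orbit}]
(1) Suppose that $s_nL_n^2$ is bounded. Then $s_n\to0$, and $R_n\geq cL_n^2$ by \eqref{Eq:step}. From $L_{n+1}\leq L_n+s_n$ we get $L_{n+1}^3\leq L_n^3+C$, and hence $L_n\leq Cn^{1/3}$. Choose $n_0\geq1$ such that $R_n\geq2$ for $n\geq n_0$. Then $\Gamma:=[n_0,\infty)$ lies in $\Om$, and $k_\Om(0,x)\leq Cx^{1/3}$ on $\Gamma$.

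Fix $b\in\partial\Om$ and let $W_n:=B(0,R_n)\setminus\Gamma$. Opening the slit with a square root, we see that the harmonic measure of $W_n$ at $b$ gives mass at most $Cx^{-1/2}$ to $[x,\infty)$, and mass at most $CR_n^{-1/2}$ to the circle $|z|=R_n$. For $T_n=L_n$, the integral in \eqref{Eq:cost} is therefore at most
\[
C\sum_{\nu\geq0}2^{\nu/3}\,2^{-\nu/2}+CL_nR_n^{-1/2}\leq C.
\]
By Proposition~\ref{Prop:obstr} and Theorem~\ref{Thm:hyp}, $C_\varphi$ is not hypercyclic.

(2) By Lemma~\ref{Lem:thin} and \eqref{Eq:step}, $L_n\omega_n(b)\geq c(s_nL_n^2)^{1/2}$ for large $n$. The assertion about hypercyclicity now follows from (1), Proposition~\ref{Prop:suff} and Theorem~\ref{Thm:hyp}.

Next, $\Om$ lies in a sector $\{|\arg(z+A')|<\pi/4\}$, and $h(\varphi_n(\D))$ lies in $\{\Re z>n-A\}$. By comparison with the sector, every continuum $K\subset\varphi_n(\D)$ satisfies $\omega(0,K,\D)\leq Cn^{-2}$. By (T1), $\diam\varphi_n(\D)\leq Cn^{-2}$. Since $\tau\in\overline{\varphi_n(\D)}$, we get $M_n\geq cn^2$. As $R_n\leq n+A$, it follows that $M_n\omega_n(b)\to\infty$. Thus $C_\varphi$ is supercyclic, by Proposition~\ref{Prop:suff} and Theorem~\ref{Thm:super}.

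(3) Comparison with the half-plane gives $L_n\leq C+\frac12\log n$, and so $M_n\leq Cn$ by \eqref{Eq:Mn}. Fix $b\in\partial\Om$ and let
\[
W_n:=\{A-n<\Re z<A+1\}\subseteq\Om_n.
\]
On the right side of this strip we have $k_\Om(0,z)\leq C\log(2+|z|)$, which is integrable for the harmonic measure of $\{\Re z<A+1\}$. The left side has harmonic measure at most $C/n$ at $b$. Hence \eqref{Eq:cost} holds with $T_n=M_n$, and we conclude by Proposition~\ref{Prop:obstr} and Theorem~\ref{Thm:super}.
\end{proof}

\section{Hypercyclicity, frequencies and regularity}\label{Sec:ex}

The three subsections below prove the three parts of Theorem~\ref{Thm:ex}. In each of them, $\Om$ is a simply connected domain containing $0$ such that $\Om+t\subseteq\Om$ for all $t\geq0$. We let $h:\D\to\Om$ be a Riemann map with $h(0)=0$, and set $\varphi_t:=h^{-1}(h+t)$.

\subsection{The critical exponent $2/3$}
Let $\Om=\{x+iy:x>-1,\ |y|<(x+1)^\beta\}$. The semigroup has zero hyperbolic step, $\Om$ lies in a half-plane, and \eqref{Eq:cara} holds. By \cite[Theorem 1.3]{BGY}, the exponentials which belong to $H^p(\Om)$ span a dense subspace.

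By symmetry, $(-1,\infty)$ is a hyperbolic geodesic of $\Om$. Koebe's estimates give $s_n\asymp n^{-\beta}$ and $L_n\asymp n^{1-\beta}$. Thus $s_nL_n^2\asymp n^{2-3\beta}$, and Theorem~\ref{Thm:ex}.(1) follows from Theorem~\ref{Thm:orbit}.(2).

\subsection{A hypercyclic operator with no non-zero frequencies}
Let $b:=-1-2i$ and $n_1:=2$. Given $n_j$, put $m_j:=n_j+1$. Let $c_j>0$ be the harmonic measure at $b$ of the lower side of the half-strip $\{x<0,\ -m_j<y<-1\}$. Choose an integer $n_{j+1}>m_j$ such that $c_j\log n_{j+1}\geq j$.

Let $\theta$ be the continuous function which equals $1$ on $(-\infty,n_1]$, equals $m_j$ on $[m_j,n_{j+1}]$, and is affine on each $[n_j,m_j]$. It is non-decreasing, and
\[
\Om:=\{x+iy:y>-\theta(x)\}
\]
satisfies \eqref{Eq:cara}.

Let $n=n_{j+1}$. The half-strip above is disjoint from $\overline\Om$, and its closed lower side is disjoint from $\Om_n$. Hence $\omega_n(b)\geq c_j$. Also, $L_n\geq\frac14\log(1+n)$ by Koebe's estimates. So $L_n\omega_n(b)\geq j/4$, and $C_\varphi$ is hypercyclic by Proposition~\ref{Prop:suff} and Theorem~\ref{Thm:hyp}.

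Now let $m=m_j$. The domain $\Om$ contains the half-plane $\{y>-1\}$ and the quadrant $\{x>m,\ y>-m\}$. Passing through the point $2m+im$, we find that
\begin{equation}\label{Eq:jump}
L_{2m}\leq C\log m,\qquad k_\Om(0,2m-im/2)\leq C\log m.
\end{equation}
Moreover, $R_{2m}\geq m$. For every $n$,
\[
\frac{\rad(\D,a_n)}{|\varphi_n'(0)|}=\frac{(1-|a_n|^2)|h'(a_n)|}{|h'(0)|}\geq\frac{R_n}{|h'(0)|}.
\]
Taking $V=\D$ in \eqref{Eq:excess}, we obtain
\[
\I(\varphi_{2m},L_{2m})\geq\frac{\log m-C}{1+C\log m}.
\]
By Theorem~\ref{Thm:hyp}, $C_\varphi$ is not mixing.

Finally, suppose $e^{\lambda h}\in H^p$. By \eqref{Eq:growth}, $\Re(\lambda z)\leq C(1+k_\Om(0,z))$ on $\Om$. Along every ray from $0$ into the upper half-plane, $k_\Om(0,z)=O(\log|z|)$. Hence $\lambda=it$ with $t\geq0$. By \eqref{Eq:jump}, $tm_j\leq C\log m_j$ for all $j$, and so $t=0$. This proves Theorem~\ref{Thm:ex}.(2).

\subsection{A regular hyperbolic map which is not supercyclic}
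Let $t_\nu:=1-1/\nu$. Let $\Psi$ be the even continuous function on $(-1,1)$ such that, for $j\geq1$,
\[
\Psi=-j-1\ \hbox{ on }[t_{3j-2},t_{3j-1}],\qquad\Psi(t_{3j})=\log j,
\]
and $\Psi$ is affine on each $[t_\nu,t_{\nu+1}]$. Set
\[
\Om:=\{x+iy:|y|<1,\ x>\Psi(y)\}.
\]
The semigroup is hyperbolic, since $\Om$ lies in a horizontal strip. In the terminology of \cite{BGY}, its Denjoy-Wolff point is a double unbounded discontinuity.

\smallskip
{\sl The map $\varphi$ is regular.} For $j\geq2$, the crosscut $\{x=\log j,\ |y|<t_{3j}\}$ separates $0$ from the subdomain
\[
O_j:=\Om\setminus\{x\leq\log j,\ |y|<t_{3j}\}.
\]
By comparison with the strip, the harmonic measure of this crosscut at $0$ tends to zero. By (T1), $\diam h^{-1}(O_j)\to0$. The set $h^{-1}(O_j)$ contains $a_n$ for large $n$, so these sets shrink to $\tau$.

Now, $(\Om+1)\setminus O_j$ is relatively compact in $\Om$, and both ends of the arc $\{\Psi(y)+1+iy:|y|<1\}$ lie in $O_j$. It follows that $\partial\varphi(\D)$ consists of $\tau$ and of the preimage of this arc under $h$, and that it is a Jordan curve. By Carath\'eodory's theorem, $\varphi$ extends continuously and injectively to $\overline\D$. The extension fixes $\tau$, and so it maps every other point into $\D$.

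\smallskip
{\sl The operator $C_\varphi$ is not supercyclic.} Let $y_j$ be the midpoint of $[t_{3j-2},t_{3j-1}]$, and put
\[
\Gamma_j:=\{x\pm iy_j:x\geq-j\},\qquad\zeta_j:=1+\log j+iy_j.
\]
The half-strip $\{x>\log j,\ |y|<t_{3j}\}$ lies in $\Om$. Moving from $0$ first horizontally and then vertically, we get $k_\Om(0,\zeta_j)\leq C\log(j+1)$. Since $\dist(\Gamma_j,\partial\Om)\geq cj^{-2}$, we deduce that
\begin{equation}\label{Eq:fingers}
k_\Om(0,x\pm iy_j)\leq Cj^2(j+|x|),\qquad x\geq-j.
\end{equation}
Taking $z=h^{-1}(\zeta_n-n)$ in \eqref{Eq:Mn}, we obtain $M_n\leq(n+1)^C$.

Let $b:=-2\in\partial\Om$. For an integer $m\geq3$, let $Z_m$ be the component containing $b$ of
\[
\{|x|<m,\ |y|<1\}\setminus\bigcup_j\Gamma_j.
\]
These domains increase with $m$, and
\[
B(b,1/2)\subset Z_m\subset\{|x|<m,\ |y|<y_m\}.
\]
The boundary of $Z_m$ is contained in the union of the lines $|x|=m$ and of the set
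\[
J_m:=\{|x|<m\}\cap\bigcup_{j\leq m}\Gamma_j.
\]
Comparing first with $Z_\nu$ and then with the strip, we find that
\[
\omega_{Z_m}(b,\partial Z_m\setminus J_\nu)\leq Ce^{-\pi\nu/2},\qquad3\leq\nu\leq m.
\]
Moreover, $k_\Om(0,\cdot)\leq C\nu^3$ on $J_\nu$, by \eqref{Eq:fingers}.

For $n\geq6$, let $m=\lfloor n/2\rfloor$ and $W_n:=Z_m$. Since $n-m>\log m$, we have $W_n\subset\Om_n$. For $T_n=M_n$, the integral in \eqref{Eq:cost} is at most
\[
C\sum_{\nu\geq1}\nu^3e^{-\pi\nu/2}+CM_ne^{-\pi n/4},
\]
which is bounded in $n$. By Proposition~\ref{Prop:obstr} and Theorem~\ref{Thm:super}, $C_\varphi$ is not supercyclic. This completes the proof of Theorem~\ref{Thm:ex}.

\end{document}
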